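\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\so{\mathfrak{so}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\kk{\mathfrak k}
\newcommand\n{\mathfrak n}
\newcommand\La{\mathfrak a}
\newcommand\Lb{\mathfrak b}
\newcommand\Lc{\mathfrak c}
\newcommand\Li{\mathfrak i}
\newcommand\Lj{\mathfrak j}
\newcommand\Ll{\mathfrak l}
\newcommand\Lp{\mathfrak p}
\newcommand\Lq{\mathfrak q}
\newcommand\Ls{\mathfrak s}
\newcommand\Lu{\mathfrak u}
\newcommand\Lv{\mathfrak v}
\newcommand\Lw{\mathfrak w}
\newcommand\D{\mathcal D}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\Hom{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
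\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{\bf Remark}

\begin{document}

\title{Riemannian manifolds of large Cartan order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53B20, 53A55, 53C30}
\keywords{equivalence problem, Cartan--Karlhede algorithm, Killing
generators, isotropy representation}

\begin{abstract}
We prove that Cartan's equivalence problem for $n$-dimensional
Riemannian manifolds is solved by $n+o(n)$ covariant derivatives of
the curvature tensor, and that some metrics require at least $n+1$.
\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

Let $M$ be a smooth Riemannian manifold of dimension $n$ with
curvature tensor $R$, and write $R^j=\nabla^jR$. A pair
$\zeta=(v,A)\in T_pM\oplus\so(T_pM)$ acts on tensor fields by
$L_\zeta=\nabla_v-A$. For the one-jet $(v,\nabla v)$ of a Killing
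field this is the Lie derivative at $p$. We consider the spaces of
{\em Killing generators}
$$
\kk_j(p)=\{\zeta\mid L_\zeta R^i=0 \mbox{ for } 0\le i\le j\},
\qquad j\ge-1 .
$$
Thus $\kk_j$ is the kernel of the differential of $(R^0,\dots,R^j)$,
viewed as a function on the orthonormal frame bundle. A point is {\em
regular} if all $\kk_j$ have constant dimension near it; such points
form an open and dense set. The {\em order} of $M$ at a regular point
is the least $q\ge0$ with $\kk_{q-1}=\kk_q$. We denote by $q(n)$ the
largest order occurring in dimension $n$.

By a classical theorem of Cartan \cite{cartan,olver}, the metric near
a regular point of order $q$ is determined up to isometry by the
local image of $(R^0,\dots,R^q)$. Moreover, $\kk_{q-1}$ consists
precisely of the one-jets of local Killing fields \cite{nomizu}. The
order is also the number of differentiations after which the
Cartan--Karlhede algorithm stops. Hence $q(n)$ measures how far one
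has to differentiate the curvature in order to decide whether two
metrics are locally isometric, or to find the symmetries of a metric.

Cartan's estimate is $q(n)\le n(n+1)/2$. Karlhede \cite{karlhede}
replaced it by $q\le N_0+n+1$, where $N_0$ is the dimension of the
stabilizer of $R$; this is still quadratic in $n$. For Lorentzian
metrics in dimensions four and three the optimal bounds are $7$ and
$5$, by work of Milson and Pelavas \cite{mp} and of Milson and
Wylleman \cite{mw}. For Riemannian metrics, attention has centered on
the homogeneous case, where the question is that of bounding Singer's
invariant \cite{singer}. There Gromov \cite{gromov} stated a bound of
about $3n/2$, and Meusers \cite{meusers} showed that the invariant is
unbounded. Counting subgroups instead of dimensions, with the chain
lengths computed in \cite{bls}, gives about $9n/4$ for general
metrics. We know of no better general bound in the literature.

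In this article we determine the asymptotic behaviour of $q(n)$. No
homogeneity, completeness or analyticity is assumed.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that
$$
n+1\;\le\;q(n)\;\le\;n+C\,n^{10/11}
$$
for all $n\ge3$. In particular, $\lim_{n\to\infty}q(n)/n=1$.
\end{theorem}

We do not find the exact value of $q(n)$, except that $q(3)=4$
(Remark~\ref{three}), and we do not claim that the exponent is
optimal.

A differentiation may shrink the isotropy group of the curvature
data, or it may produce a new scalar invariant. Each of the two can
happen about $n$ times, and the point of the theorem is that they
cannot do so one after the other. One step of our proof draws on an idea of
Kollross and Samiou \cite[Sections 2 and 3]{ks}. On a homogeneous
space they use the fixed space of a normal subgroup of the isotropy
group to obtain a foliation by equivariance alone, and then
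distinguish whether the group of a leaf acts isometrically on the
normal space. We use the fixed spaces of ideals of isotropy algebras which
preserve only finitely many derivatives of the curvature, on a
manifold which need not have any isometries.

Section~\ref{persist} contains a criterion for an isotropy ideal to
survive all differentiations. In Section~\ref{large} the fixed space
of the large ideals is used to find a distribution of small
codimension along which the Killing generators are parallel. In
Section~\ref{foliation} we show that it is integrable and that the
generators tangent to a leaf act isometrically on the normal space.
The upper bound is proved in Section~\ref{upper} and the lower bound
in Section~\ref{lower}.

\section{A persistence criterion for isotropy ideals}\label{persist}

We work near a regular point of order $q$. As the order is locally
constant, we may pass to an arbitrary open subset, and we do so
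whenever one of finitely many families of subspaces is required to
have constant rank.

Put $\g_j=\kk_j\cap\so(TM)$ and let $E_j$ be the projection of
$\kk_j$ to $TM$. Then $\g_j$ is the Lie algebra of the stabilizer of
$R^0,\dots,R^j$. Applying the Slice Theorem to $R^0,R^1,\dots$ in
turn, we find on an open subset an orthonormal frame field in which
all $\g_j$ are constant subalgebras of $\so(V)$, $V=\R^n$. We fix
such a frame, write $\nabla_X=\partial_X+S_X$ with $S_X\in\so(V)$,
and put $\g_\infty=\bigcap_j\g_j$. A Lie algebra is called {\em
compact} if it has an invariant scalar product.

We use Kostant's connection \cite{kostant}
$$
\D_X(v,A)=\bigl(\nabla_Xv-AX,\ \nabla_XA-R(X,v)\bigr).
$$
Its curvature, applied to $\zeta$, is given by $L_\zeta R$ and
therefore vanishes on $\kk_0$. By the Ricci identity, every section
$\zeta=(v,A)$ satisfies
\begin{equation}\label{comm}
L_{\D_X\zeta}=[\nabla_X,L_\zeta]+\nabla_{L_\zeta X};
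\end{equation}
in particular, the vector part of $\D_X\zeta$ is $[X,v]+L_\zeta X$.

The {\em symbol} of $\zeta\in\kk_j$ is
$\sigma_j(\zeta)=L_\zeta R^{j+1}$. It is symmetric in its first $j+1$
arguments, since the Ricci identities express the skew parts of
$R^{j+1}$ through $R^0,\dots,R^{j-1}$. Let $\iota_X$ denote insertion
of $X$ into one of these arguments. The space
$Q_j=\sigma_j(\kk_j)\cong\kk_j/\kk_{j+1}$ is determined by
$R^0,\dots,R^{j+2}$ and hence is a $\g_{j+2}$-module. From
\eqref{comm} we get, for sections $\zeta$ of $\kk_{j+1}$,
\begin{equation}\label{lowering}
\D_X\zeta\in\kk_j,\qquad
\sigma_j(\D_X\zeta)=-\iota_X\sigma_{j+1}(\zeta).
\end{equation}
Thus $\iota_XQ_{j+1}\subseteq Q_j$, and $Q_j\ne0$ precisely for the
$q$ indices $j=-1,\dots,q-2$. We call these indices {\em steps}. A
step is an {\em isotropy step} if $E_j=E_{j+1}$, i.e.\ if
$\kk_j=\g_j+\kk_{j+1}$. There are at most $n$ other steps. By
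\eqref{lowering} we also have $\g_jV\subseteq E_{j-1}$, so that
\begin{equation}\label{dimk}
\dim\kk_j\le y(y+1)/2,\qquad\mbox{where } y=\dim E_{j-1}.
\end{equation}

The following variant of the usual braid argument will be used twice.

\begin{lemma}\label{braid}
Let $\n\subseteq\so(V)$ be semisimple, let $W=\n V$, and let $V'$ be
$W$ or $V$. Let $\Phi$ be a tensor which is symmetric in its first
two arguments. If $\iota_X\Phi$ is fixed by $\n$ for all $X\in V'$,
then $\iota_Y\iota_X\Phi=0$ for all $X\in W$, $Y\in V'$.
\end{lemma}

\begin{proof}
Put $\psi(X,Y)=\iota_Y\iota_X\Phi$ for $X,Y\in V'$. The assumption
and the symmetry give $A\psi(X,Y)=\psi(X,AY)=\psi(AX,Y)$ for
$A\in\n$. Hence $AB\psi(X,Y)=\psi(AX,BY)=BA\psi(X,Y)$ for $A,B\in\n$.
As $\n=[\n,\n]$, we obtain $\psi(AX,Y)=A\psi(X,Y)=0$.
\end{proof}

\begin{lemma}\label{ideal}
Let $j\ge0$ and let $\n$ be an ideal of $\g_j$ contained in
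$\g_{j+1}$.
\begin{enumerate}
\item[(i)] Every element of $Q_j$ is fixed by $\n$.
\item[(ii)] If $\n$ is semisimple, or if $\n\subseteq\g_{j+2}$, then
$\n\subseteq\g_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\in\kk_j$ and write $L_\zeta=\partial_v+B$ with
$B\in\so(V)$. The tensors $R^i$, $i\le j+1$, are fixed by $\n$ at all
points, hence so are the $\partial_vR^i$. For $i\le j$ we have
$BR^i=-\partial_vR^i$, and it follows that $[\n,B]\subseteq\g_j$. The
component of $B$ orthogonal to $\g_j$ therefore commutes with $\n$,
so $[\n,B]\subseteq\n\subseteq\g_{j+1}$. Thus $BR^{j+1}$ is fixed by
$\n$, and so is $\sigma_j(\zeta)$. This proves (i).

For (ii) let $W=\n V$. We use the identity
$A(\iota_X\Phi)=\iota_X(A\Phi)+\iota_{AX}\Phi$ and the fact that
$\n R^i$ is orthogonal to the tensors fixed by $\n$. If $\n$ is
semisimple, (i) and Lemma~\ref{braid} give $\iota_WQ_{j+1}=0$. By the
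identity, $Q_{j+1}$ is then fixed by $\n$. Since it contains
$\n R^{j+2}$, we get $\n\subseteq\g_{j+2}$.

Now assume $\n\subseteq\g_{j+2}$. By (i), both $Q_j$ and $Q_{j+1}$
are fixed by $\n$, whence $\iota_WQ_{j+1}=0$ and consequently
$\iota_WQ_{j+2}=0$. As before, $Q_{j+2}$ is fixed by $\n$ and
$\n\subseteq\g_{j+3}$. The claim follows by induction.
\end{proof}

\begin{lemma}\label{depth}
Let $\Lb_0\supseteq\Lb_1\supseteq\cdots$ be compact semisimple Lie
algebras such that $\Lb_{r+1}$ contains no nonzero ideal of $\Lb_r$.
If $\dim\Lb_0\le m(m-1)/2$ with $m\ge2$, then $\Lb_{m-2}=0$.
\end{lemma}

\begin{proof}
This is clear for $m=2$. Let $c=\dim\Lb_0/\Lb_1$. The isotropy
representation of $\Lb_1$ on $\Lb_0/\Lb_1$ is faithful, so
$\dim\Lb_1$ is at most $c(c-1)/2$. It is also at most $m(m-1)/2-c$.
Hence $\dim\Lb_1\le(m-1)(m-2)/2$, and we may use induction.
\end{proof}

\begin{corollary}\label{dies}
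Let $j\ge0$, $m\ge2$, and let $\La$ be an ideal of $\g_j$ with
$\dim\La\le m(m-1)/2$. Then $\La\cap\g_{j+m}\subseteq\g_\infty$. In
particular, $q\le2n+1$.
\end{corollary}

\begin{proof}
The algebra $\La_r=\La\cap\g_{j+r}$ is an ideal of $\g_{j+r}$. Let
$\Lb_r$ be the sum of those of its simple ideals which do not lie in
$\g_\infty$. The other simple ideals of $\La_r$ are also ideals of
$\La_{r+1}$, so $\Lb_{r+1}\subseteq\Lb_r$. By Lemmas~\ref{ideal}
and~\ref{depth} we have $\Lb_{m-2}=0$. Thus $\La_m$ contains
$[\La_{m-2},\La_{m-2}]$ and is an ideal of $\g_{j+m-2}$.
Lemma~\ref{ideal} now gives $\La_m\subseteq\g_\infty$. Taking
$\La=\g_0$ and $m=n$, we see that no step $j\ge n$ is an isotropy
step, whence $q\le(n+1)+n$.
\end{proof}

\section{Large ideals and their fixed spaces}\label{large}

For $j\ge0$ we define the distribution
$$
Z_j=\{X\mid\iota_XQ_j=0\}=\{X\mid\D_X\kk_j\subseteq\kk_j\}.
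$$
Since contractions commute, $Z_j\subseteq Z_{j+1}$. We will show that
these distributions soon have small codimension if there are many
isotropy steps.

A chain of closed connected subgroups of a compact Lie group of rank
$r$ has at most $3r$ strict inclusions \cite{bls}. In a strict
inclusion of compact Lie algebras, either the derived algebra or the
rank drops. Hence
\begin{equation}\label{length}
\parbox{0.8\textwidth}{a chain of subalgebras of a compact Lie
algebra of rank $r$ has at most $4r$ strict inclusions.}
\end{equation}

\begin{proposition}\label{support}
There is an absolute constant $C_1$ such that, for all sufficiently
large $n$, one of the following holds.
\begin{enumerate}
\item[(i)] There are at most $C_1n^{10/11}$ isotropy steps.
\item[(ii)] There are isotropy steps $b>a\ge3$ with $Z_{a-3}=Z_b$ and
$\codim Z_b\le n^{10/11}$, and at most $C_1n^{10/11}$ isotropy steps
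are $\le b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\lambda=n^{1/11}$. We call a simple Lie algebra {\em large} if
its dimension exceeds $\lambda^{14}$. Write $\g_j=\n_j\oplus\Ls_j$,
where $\n_j$ is the sum of the large simple ideals. Let $\Lp_j$ be
the largest ideal of $\g_j$ contained in $\Ls_j\cap\g_\infty$, and
let $\Lq_j$ be its orthogonal complement in $\Ls_j$. We proceed in
five steps.

\smallskip
\noindent{\bf 1.} {\em Choice of two levels.}
Let $P=\lceil\lambda^{10}\rceil$. Since $\sum_j\dim Q_j\le n^2$,
there is $c$ with $0\le c\le3P-3$ such that $Q_c$, $Q_{c+1}$ and
$Q_{c+2}$ have dimension at most $\lambda^{12}$.

A compact simple Lie algebra of rank $r$ has dimension at most
$4r^2$; if it is not large, its dimension is therefore at most
$2r\lambda^7$. Thus $\dim\Ls_j\le n\lambda^7=\lambda^{18}$. With
$m=\lceil2\lambda^9\rceil+1$, Corollary~\ref{dies} shows that the
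ideal $\Ls_j\cap\g_{j+m}$ of $\g_{j+m}$ lies in $\g_\infty$. It
contains no large simple algebra and hence lies in $\Lp_{j+m}$. So
$\n_{j+m}\oplus\Lq_{j+m}$ embeds into $\g_j/\Ls_j\cong\n_j$, and
$$
\rk\Lq_{j+m}\le\rk\n_j-\rk\n_{j+m}.
$$
Summing over $j=3P+rm$, $0\le r<\lceil\lambda\rceil$, we find an
index $i$ with
$$
i\ge c+4,\qquad i=O(\lambda^{10}),\qquad
\rk\Lq_i\le\lambda^{10}/2 .
$$
From now on let $\n=\n_i$ and write $V=U\oplus W$, where $U$ is the
fixed space of $\n$. For $r=c,c+1,c+2$ the space $Q_r$ is an
$\n$-module. We write $Q_r=Q_r^0\oplus Q_r^1$, where $Q_r^0$ is the
fixed space and $Q_r^1=\n Q_r$.

\smallskip
\noindent{\bf 2.} {\em Contractions with $W$.}
For large $n$, the simple factors of $\n$ are classical. By Weyl's
dimension formula, a nontrivial irreducible complex $\n$-module of
dimension at most $\lambda^{12}$ is the standard module of one factor
or its dual, and it has dimension at least $\lambda^7$. The tensor
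product of two such modules contains no module of this kind. It
follows that
\begin{equation}\label{parity}
\iota_WQ^1_{r+1}\subseteq Q_r^0,\qquad
\iota_WQ^0_{r+1}\subseteq Q_r^1\qquad(r=c,\ c+1).
\end{equation}
By Lemma~\ref{braid}, two contractions with vectors of $W$ annihilate
$Q^1_{c+1}$ and $Q^1_{c+2}$. Hence three such contractions annihilate
$Q_{c+2}$, and therefore every $Q_j$ with $j\ge c+2$.

\smallskip
\noindent{\bf 3.} {\em Contractions with $U$.}
Let $\pi\colon\g_i\to\Ls_i$ be the projection. The algebras
$\pi(\g_j)$, $j\ge i$, contain $\Lp_i$. By \eqref{length}, we have
$\pi(\g_j)\ne\pi(\g_{j+1})$ for at most $2\lambda^{10}$ indices.
Unless (i) holds, we find among the first
$\lfloor2\lambda^{10}\rfloor+1$ isotropy steps $\ge i$ one, say $d$,
with $\pi(\g_d)=\pi(\g_{d+1})$. Then $Q_d=\sigma_d(\g_d\cap\n)$.

Let $B$ be a section of $\g_j\cap\n$ with $j>i$, and let $X\in U$.
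As $BX=0$, the derivative $\D_XB=\partial_XB+[S_X,B]$ is a section of
$\g_{j-1}\subseteq\g_i$. It is orthogonal to $\Ls_i$, because $\Ls_i$
is orthogonal to $\n$ and commutes with it. Thus $\D_XB$ is a section
of $\g_{j-1}\cap\n$. By \eqref{lowering}, any $d-i$ contractions with
vectors of $U$ map $Q_d$ into $\n R^{i+1}$. These tensors have no
$\n$-fixed component, and this property is preserved by further
contractions with $U$. Since the order of contractions is irrelevant,
we obtain for $j\ge d$ and $r\in\{c,c+1\}$:
\begin{equation}\label{star}
\parbox{0.8\textwidth}{contraction with $j-r$ vectors, at least $d-r$
of which lie in $U$, maps $Q_j$ into $Q_r^1$.}
\end{equation}

\smallskip
\noindent{\bf 4.} {\em We have $\codim Z_j\le\lambda^{10}$ for
$j\ge d+2$.}
Let $\Phi\in Q_j$ and $w\in W$. Contract $\Phi$ with $j-c-1$ vectors,
each lying in $U$ or in $W$, and call the result $\Psi\in Q_{c+1}$.
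If two or more of them lie in $W$, then $\iota_w\Psi=0$ by Step~2.
Otherwise at least $d-c$ of them lie in $U$, and \eqref{star} gives
both $\Psi\in Q^1_{c+1}$ and $\iota_w\Psi\in Q_c^1$. By
\eqref{parity} we again have $\iota_w\Psi=0$. Hence $W\subseteq Z_j$.

Together with \eqref{star}, this shows that $Z_j$ also contains the
kernel of the map
$$
U\to\Hom_\n(Q^1_{c+1},Q_c^1),\qquad X\mapsto\iota_X .
$$
The target has dimension at most
$(\lambda^{12}/\lambda^7)^2=\lambda^{10}$.

\smallskip
\noindent{\bf 5.} {\em Conclusion.}
The increasing sequence $Z_j$, $j\ge d+2$, takes at most
$N=\lfloor\lambda^{10}\rfloor+1$ values. Unless (i) holds, there are
$5N$ isotropy steps $\ge d+2$, and five of the first $5N$ have the
same $Z_j$. The last two of these five may be taken as $a$ and $b$.
\end{proof}


\section{Structure of the foliation}\label{foliation}

In this section and the next we assume that $b>a\ge3$ are isotropy
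steps with $Z_{a-3}=Z_b$. We denote this distribution by $Z$ and its
codimension by $s$. Isotropy steps will enter through the following
observation.

\begin{lemma}\label{orbit}
Let a Lie algebra $\Ll$ act by affine transformations on a
finite-dimensional affine space, and let $\Ll_o$ be the stabilizer of
a point $o$. Assume that $\Ll=\h+\Ll_o$ for a subalgebra $\h$ whose
orbit through $o$ is compact. Then the $\Ll$-orbit of $o$ is compact,
and $\Ll$ preserves a Euclidean metric on its affine hull. In
particular:
\begin{enumerate}
\item[(i)] The quotient of $\Ll$ by the largest ideal contained in
$\Ll_o$ is compact.
\item[(ii)] Every element of $\Ll$ with vanishing linear part lies in
$\Ll_o$.
\item[(iii)] The action of $\Ll_o$ on the tangent space of the orbit
at $o$ is skew-symmetric for some scalar product.
\end{enumerate}
\end{lemma}

\begin{proof}
Orbits are understood as orbits of the corresponding connected
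groups. The $\h$-orbit is open and closed in the $\Ll$-orbit, so the
two agree. The group therefore preserves the convex hull of the
orbit, which is a convex body in the affine hull, and with it the
John ellipsoid of this body and its center. The three assertions
follow.
\end{proof}

For $j\ge a-3$ the bundle $\kk_j$ is $\D$-parallel along $Z$. Since
the curvature of $\D$ vanishes on $\kk_0$, we have
$\D_{[X,Y]}\kk_{a-3}\subseteq\kk_{a-3}$ for sections $X,Y$ of $Z$.
Thus $Z$ is integrable, and we restrict to a foliated chart. A
section $\zeta$ of $\kk_j$, $j\ge a-1$, is called {\em basic} if
$\D_X\zeta=0$ for all $X\in Z$. By flatness, every element of
$\kk_j(p)$ extends to a basic section, uniquely along the leaf
through $p$. Also by flatness, $\D_T\zeta$ is basic whenever $\zeta$
is a basic section of $\kk_a$ and $T$ is a vector field projectable
to the space of leaves.

The distribution $Z$ is determined equivariantly by
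$R^0,\dots,R^{a-1}$. Hence $L_\zeta$ preserves $Z$ and $Z^\perp$ for
$\zeta\in\kk_{a-1}$. By \eqref{comm}, a section $\zeta=(v,A)$ is
basic if and only if $[L_\zeta,\nabla_X]=\nabla_{L_\zeta X}$ for all
sections $X$ of $Z$. It follows that basic sections of $\kk_j$ are
closed under the bracket defined by
$L_{[\zeta,\eta]}=[L_\zeta,L_\eta]$. Moreover, the vector part $v$ of
a basic section is projectable, since $[X,v]=-L_\zeta X\in Z$.

Fix a leaf $F$ and a point $p\in F$. For $j\ge a$, the restrictions
to $F$ of those basic sections of $\kk_j$ for which $v$ is tangent to
$F$ form a Lie algebra
$$
\Ll_j\cong\{(v,A)\in\kk_j(p)\mid v\in Z\}\supseteq\g_j .
$$
It acts by the operators $L_\zeta$ on tensor fields along $F$. Let
$\cT\cong Z_p^\perp$ be the space of restrictions to $F$ of
projectable sections of $Z^\perp$. For $j\ge a-1$ let $\cQ_j$ be the
space of restrictions to $F$ of the symbols of basic sections of
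$\kk_j$. As $\kk_j$ and $\kk_{j+1}$ are parallel along $F$,
evaluation at $p$ identifies $\cQ_j$ with $Q_j$.

The space $\cT$ is an $\Ll_a$-module. Indeed, if $\zeta$ is a basic
section of $\kk_a$ and $T$ is projectable, then both $[T,v]$ and the
vector part $[T,v]+L_\zeta T$ of $\D_T\zeta$ are projectable. The
space $\cQ_j$ is an $\Ll_{j+1}$-module, because
$L_\zeta\sigma_j(\eta)=\sigma_j([\zeta,\eta])$ for basic sections
$\zeta$ of $\kk_{j+1}$ and $\eta$ of $\kk_j$.

\begin{theorem}\label{normal}
The Lie algebra $\Ll_{b+1}$ preserves a scalar product on $\cT$.
\end{theorem}

\begin{proof}
Let $j\in\{a,b\}$. Consider the tensor fields along $F$ of the same
type as $R^{j+1}$ which are symmetric in the first $j+1$ arguments,
are annihilated by $\iota_Z$, and are mapped into $\cQ_{a-1}$ by
contraction with any $j-a+1$ elements of $\cT$. They form an
$\Ll_a$-module $\cW_j$ on which evaluation at $p$ is injective, and
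$\cQ_j\subseteq\cW_j$ by \eqref{lowering}. Hence $\Ll_j$ acts on the
affine space $R^{j+1}|_F+\cW_j$, and the stabilizer of $R^{j+1}|_F$
is $\Ll_{j+1}$. Under evaluation at $p$, the $\g_j$-orbit of this
point becomes the orbit of $R^{j+1}(p)$ under the identity component
of the stabilizer of $R^0,\dots,R^j$, so it is compact. Since $j$ is
an isotropy step, $\Ll_j=\g_j+\Ll_{j+1}$ and $\sigma_j(\Ll_j)=\cQ_j$.
By Lemma~\ref{orbit}, the action of $\Ll_{b+1}$ on $\cQ_a$ and on
$\cQ_b$ is skew-symmetric for suitable scalar products.

Let $k=b-a$ and $\zeta\in\Ll_{b+1}$. The contraction map
$\cT^{\otimes k}\otimes\cQ_b\to\cQ_a$ is invariant under $\zeta$,
hence under the hyperbolic and the nilpotent part of its real Jordan
decomposition. These parts vanish on $\cQ_a$ and $\cQ_b$. If $H$ is
either of them on $\cT$, we obtain
$$
\iota_T^{k-1}\iota_{HT}\Phi=0\qquad\mbox{for all }T\in\cT,\
\Phi\in\cQ_b .
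$$
Differentiate this identity with respect to $T$ in a direction $T'$
and contract once more with $T$, which is possible as $k\le b$. The
term containing $HT$ vanishes by the identity itself, and there
remains $\iota_T^k\iota_{HT'}\Phi=0$ for all $T$. Thus
$\iota_{HT'}\Phi=0$, i.e.\ $HT'\in Z_b\cap Z^\perp=0$.

So all elements of the image of $\Ll_{b+1}$ in $\mathfrak{gl}(\cT)$
are semisimple with imaginary eigenvalues. The trace form of this
image is negative definite, and the image is the sum of a compact
semisimple algebra and a center consisting of such elements. It
therefore generates a relatively compact group.
\end{proof}

For $j\ge b+1$ let $\Lv_j$ be the kernel of the action of $\Ll_j$ on
$\cT$. As $p$ varies, these Lie algebras form a subbundle of $\kk_j$
which is parallel along $Z$.

\begin{corollary}\label{vertical}
Let $T$ be a projectable section of $Z^\perp$ and let $j\ge b+1$.
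Then $D=\D_T$ maps basic sections of $\Lv_{j+1}$ to basic sections of
$\Lv_j$. On these sections $D[\zeta,\eta]=[D\zeta,\eta]+[\zeta,D\eta]$,
and the vector part of $D(v,A)$ is $[T,v]$.
\end{corollary}

\begin{proof}
Let $\zeta=(v,A)$ be a basic section of $\Lv_{j+1}$. Since
$L_\zeta T=0$, equation \eqref{comm} becomes
$L_{D\zeta}=[\nabla_T,L_\zeta]$. This gives the Leibniz rule and
shows that the vector part is $[T,v]\in Z$. Thus $D\zeta$ lies in
$\Ll_j$ on each leaf.

For a second field $T'$ of the same kind,
$\beta(T,T')=L_{\D_T\zeta}T'$ is the $Z^\perp$-component of the
vector part of $\D_{T'}\D_T\zeta$. It is symmetric in $T$ and $T'$,
by flatness and because the vector part of $\D_{[T,T']}\zeta$ lies in
$Z$. On the other hand, each $\beta(T,\cdot)$ is skew-symmetric for
the scalar product of Theorem~\ref{normal}. A trilinear form which is
symmetric in its first two and skew in its last two arguments is
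zero. Hence $\beta=0$.
\end{proof}


\section{The upper bound}\label{upper}

We keep the assumptions and the notation of Section~\ref{foliation}.

\begin{theorem}\label{count}
Let $\nu$ be the number of isotropy steps $\le b$. Then
$q\le n+\nu+3s+5$.
\end{theorem}

\begin{proof}
Put $h=b+2$ and $y=\dim E_{h-1}$. Of the $h$ steps $-1,\dots,b$,
exactly $h-\nu$ lower the dimension of $E_j$, so $h+y\le n+\nu$.

Let $\ell$ be the largest $j\ge b+1$ with $\Lv_j\ne\Lv_{j+1}$, or
$\ell=b$ if there is none. At each step $j>\ell$, either the image of
$\kk_j$ in $V/Z$ or the image of $\Ll_j$ in $\so(\cT)$ becomes
smaller. By \eqref{length} there are at most $s+2s$ such steps, and
$q\le\ell+3s+2$. It therefore suffices to prove $\ell\le h+y+3$.
Assume that $\ell\ge h+y+4$. Then $y\ge1$ by \eqref{dimk}.

Choose a basic section $\zeta_\ell$ of $\Lv_\ell$ and a projectable
section $T$ of $Z^\perp$ such that
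$\iota_T^{\ell+1}\sigma_\ell(\zeta_\ell)\ne0$, and put $D=\D_T$. By
Corollary~\ref{vertical} and \eqref{lowering},
\begin{equation}\label{chain}
\zeta_j=D^{\ell-j}\zeta_\ell\in\Lv_j\setminus\kk_{j+1},\qquad
h-1\le j\le\ell .
\end{equation}
Let $\Lw_j\subseteq\Lv_j$ be the bundle of Lie algebras generated by
$\zeta_j,\dots,\zeta_\ell$. Then $D\Lw_{j+1}\subseteq\Lw_j$. The
vector parts of $\Lw_j$ form an involutive distribution
$\Delta_j\subseteq E_j$, which is generated by the vector parts
$v_j,\dots,v_\ell$ of these sections. We have $v_{j-1}=[T,v_j]$. If
$\Delta_j=\Delta_{j+1}$, then $\Delta_{j+1}$ is invariant under
$[T,\cdot]$, and all $\Delta_i$ with $i\le j$ coincide with it. We
distinguish two cases.

\subsection*{\em The case where $\Delta_h\ne\Delta_{h+4}$}
Here $\Delta_j\ne\Delta_{j+1}$ for $h+3\le j<\ell$. Hence
$\ell-h-3\le\dim\Delta_{h+3}\le y$, contrary to our assumption.

\subsection*{\em The case where $\Delta_h=\Delta_{h+4}$}
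We restrict all bundles to an integral curve of $T$, which we shorten
when necessary. Let $H_0$ be the compact group of orthogonal maps of
the tangent space which fix $R^0,\dots,R^h$, fix $Z^\perp$ pointwise
and preserve the subspace $\Lw_h$. Its Lie algebra $\h_0$ is the
normalizer of $\Lw_h$ in $\Lv_h\cap\so(V)$. Define bundles of Lie
algebras
$$
\Lu_{-1}=\Lv_{h-1},\qquad\Lu_0=\Lw_h+\h_0,\qquad
\Lu_{r+1}=\{\eta\in\Lu_r\mid D\eta\in\Lu_r\}.
$$
Thus $\Lu_{r+1}$ is the kernel of the tensor
$c_r\colon\Lu_r\to\Lu_{r-1}/\Lu_r$ induced by $D$. By the Leibniz
rule $c_r$ is a cocycle, so $\Lu_r$ acts affinely on
$\Lu_{r-1}/\Lu_r$ by $x\mapsto[\eta,x]-c_r(\eta)$, and the stabilizer
of $0$ is $\Lu_{r+1}$. We have $\Lw_{h+r}\subseteq\Lu_r$. On the
other hand,
\begin{equation}\label{strict}
\zeta_{h+r}\notin\Lu_{r+1},
\end{equation}
since otherwise $\zeta_{h-1}\in\Lu_0\subseteq\kk_h$, contradicting
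\eqref{chain}.

\smallskip
\noindent{\bf 1.} {\em Lemma~\ref{orbit} applies to these actions for
$r=0,1,2,3$.}
Let $\h_r=\Lu_r\cap\so(V)$; for $r=0$ this is the algebra $\h_0$
defined above. The vector parts of $\Lu_0,\dots,\Lu_4$ all form the
space $\Delta_h$. Hence $\Lu_r=\h_r+\Lu_{r+1}$ for $0\le r\le3$.
Suppose that $\h_r$ belongs to a compact group $H_r$, as is true for
$r=0$. Choose a frame along the curve in which $\h_r$ is constant,
and write $\nabla_T=\partial_T+S$ in this frame. As $\h_r$
annihilates $T$, we have $c_r(A)=[S,A]$ modulo $\h_r$ for $A\in\h_r$.
So the $\h_r$-orbit of $0$ is, up to sign, a translate of the orbit
of $S$ in $\so(V)/\h_r$ under the identity component of $H_r$, and is
compact. Moreover, $\h_{r+1}$ is the Lie algebra of the stabilizer of
the class of $S$, which is again a compact group.

\smallskip
\noindent{\bf 2.} {\em There is a $D$-invariant ideal $\Li$ of
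$\Lu_1$ with compact quotient.}
Let $\Lj$ be the largest ideal of $\Lu_0$ contained in $\Lu_1$, and
let $\Li$ be the largest ideal of $\Lu_1$ contained in $\Lu_2$. By
Lemma~\ref{orbit}(i), $\Lu_0/\Lj$ is compact. The ideal $\Lj$ acts
trivially on $\Lu_0/\Lu_1$, so Lemma~\ref{orbit}(ii) gives
$\Lj\subseteq\Lu_2$, and hence $\Lj\subseteq\Li$. In the same way
$\Li\subseteq\Lu_3$, i.e.\ $D\Li\subseteq\Lu_2$.

For sections $\eta$ of $\Lu_1$ and $w$ of $\Li$ we have
$$
[\eta,Dw]=D[\eta,w]-[D\eta,w],
$$
so $[D\eta,w]\in\Lu_1$. In the compact Lie algebra $\Lu_0/\Lj$,
consider the component of $D\eta$ orthogonal to $\Lu_1/\Lj$. Its
bracket with $w$ lies in $\Lu_1/\Lj$ and is orthogonal to it, hence
vanishes. Therefore $[D\eta,w]\in\Li$. We have shown that $\Li+D\Li$
is an ideal of $\Lu_1$ contained in $\Lu_2$. By maximality,
$D\Li\subseteq\Li$.

In particular, $\Li$ lies in every $\Lu_r$. The quotients
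$\Lc_r=\Lu_r/\Li$, $r\ge1$, are compact, and $D$ induces derivations
from sections of $\Lc_{r+1}$ to sections of $\Lc_r$.

\smallskip
\noindent{\bf 3.} {\em The derived algebra of $\Lc_y$ is
$D$-invariant.}
If a simple ideal $\La$ of $\Lc_r$ lies in $\Lc_{r+1}$, then
$D\La=D[\La,\La]\subseteq[\Lc_r,\La]=\La$. So it is $D$-invariant and
lies in all $\Lc_{r'}$. Let $\Lb_r$ be the sum of the remaining
simple ideals of $\Lc_r$. Then $\Lb_{r+1}\subseteq\Lb_r$, and
$\Lb_{r+1}$ contains no nonzero ideal of $\Lb_r$. By \eqref{dimk} we
have $\dim\Lb_1\le\dim\kk_h\le y(y+1)/2$. Lemma~\ref{depth} now gives
$\Lb_y=0$. Thus $\Ls=[\Lc_y,\Lc_y]$ is $D$-invariant and lies in all
$\Lc_r$.

\smallskip
\noindent{\bf 4.} {\em The contradiction.}
Subtract from the image of $\zeta_\ell$ in $\Lc_{\ell-h}$ its
component in $\Ls$. We obtain a section $w$ of $\Lc_{\ell-h}$ which
is central in $\Lc_y$. Since $Dw\in\Lc_y$, we have $[w,Dw]=0$.

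Now let $x$ be any section of $\Lc_4$ with $[x,Dx]=0$.
Differentiating twice gives
$$
[x,D^2x]=0,\qquad[Dx,D^2x]+[x,D^3x]=0
$$
in the compact Lie algebra $\Lc_1$. In the second equation, the first
term commutes with $x$, while the second is orthogonal to the
centralizer of $x$. Hence $[Dx,D^2x]=0$.

By induction, the section $\eta=D^{\ell-h-3}w$ of $\Lc_3$ commutes
with $D\eta$. It is congruent to $\zeta_{h+3}$ modulo $\Ls$. Lift it
to $\Lu_3$. Then $c_3(\eta)\ne0$ by \eqref{strict}, and the linear
part of $\eta$ annihilates $c_3(\eta)$. The one-parameter group
generated by $\eta$ therefore moves $0$ along a straight line in
$\Lu_2/\Lu_3$. This is impossible, as the orbit of $0$ is compact by
Step~1.
\end{proof}

Let $n$ be large. In case (i) of Proposition~\ref{support} we have
$q\le n+C_1n^{10/11}$, since at most $n$ steps are not isotropy
steps. In case (ii), Theorem~\ref{count} gives
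$q\le n+(C_1+3)n^{10/11}+5$. The finitely many remaining dimensions
are covered by Corollary~\ref{dies}. This proves the upper bound in
Theorem~\ref{main}.


\section{The lower bound}\label{lower}

Our examples belong to the family of metrics with the curvature
tensor of $\mathsf H^2\times\R^{n-2}$ constructed by Kowalski,
Tricerri and Vanhecke \cite{ktv}, following Sekigawa. We choose the
data so that the scalar invariants appear one at a time. A similar
use of a cyclic vector, as we recall it, underlies the homogeneous
examples in \cite{meusers}.

\begin{proposition}\label{example}
Let $m=n-1\ge2$, let $\varepsilon_1,\dots,\varepsilon_m$ be the
standard basis of $\R^m$, and let $\Omega\in\so(m)$ have
$\varepsilon_1$ as a cyclic vector. Then the metric
$$
|dx|^2+e^{2u}dt^2,\qquad
u(x,t)=\langle x,e^{t\Omega}\varepsilon_1\rangle+t^n,
$$
on $\R^m\times\R$ has order at least $n+1$ on an open and dense set.
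\end{proposition}

\begin{proof}
Such $\Omega$ exist; take a tridiagonal skew matrix with nonzero
entries next to the diagonal. In the orthonormal frame
$e_\alpha=e^{t\Omega}\varepsilon_\alpha$, $T=e^{-u}\partial_t$, we
have
$$
\nabla_{e_\alpha}e_\beta=\nabla_{e_\alpha}T=0,\qquad
\nabla_TT=-e_1,\qquad
\nabla_Te_\alpha=e^{-u}\Omega e_\alpha+\delta_{\alpha1}T .
$$
The curvature tensor has constant components in this frame. The plane
spanned by $T$ and $e_1$ has curvature $-1$, and its orthogonal
complement $\mathcal N$ is the nullity space of $R$.

Put $u_i=\partial_t^iu$. Then $e_\alpha(u_i)$ is constant and
$T(u_i)=e^{-u_0}u_{i+1}$. By induction, the components of $R^j$ are
functions of $u_0,\dots,u_{j-1}$. At any point there is a vector
$v\ne0$ which annihilates $du_0,\dots,du_{m-1}$. The components of
$R^0,\dots,R^m$ have vanishing derivative in the direction $v$, so
$E_m\ne0$.

We now show that there are no nonzero local Killing fields. For a
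section $w$ of $\mathcal N$, the $\mathcal N^\perp$-components of
$\nabla_{e_1}w$ and $\nabla_Tw$ are $0$ and
$-e^{-u}\langle w,\Omega e_1\rangle e_1$, respectively. This defines
a nonzero tensor which is invariant under local isometries and
determines $u$ and $\pm T$. Hence a Killing field annihilates $u$ and
commutes with $\partial_t=e^uT$, so it annihilates all $u_i$.

Since $\varepsilon_1$ is cyclic, $u_0,\dots,u_{m-1}$ are affine
coordinates on each slice $\R^m\times\{t\}$. If $\chi$ is the
characteristic polynomial of $\Omega$, then
$\chi(\partial_t)u=\chi(\partial_t)t^n$ is a nonconstant polynomial
in $t$. Therefore $du_0,\dots,du_m$ are linearly independent on an
open and dense set, and every local Killing field vanishes.

At a regular point of order $q$ we thus have $\kk_{q-1}=0\ne\kk_m$.
It follows that $q\ge m+2=n+1$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

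\begin{remark}\label{three}
The lower bound is attained for $n=3$. Suppose that $q\ge5$. The
curvature is not constant, so $\dim\g_0\le1$ by Schur's theorem. Then
$\kk_0,\dots,\kk_4$ have dimensions $4,3,2,1,0$, and $\dim\g_0=1$. If
$\g_1=0$, then $E_1=V$, i.e.\ $M$ is curvature homogeneous up to
order one. A three-manifold with this property is locally homogeneous
\cite{sekigawa,kowalski}, which contradicts $\kk_4=0$. So
$\g_1=\g_0$, and the line $Q_0$ is fixed by $\g_0$ according to
Lemma~\ref{ideal}(i). By symmetry, every element of $Q_1$ is a
multiple of $\xi\otimes\xi\otimes\Psi$, where $\xi$ is a covector and
$\xi\otimes\Psi$ spans $Q_0$. Hence $Q_1$ is fixed by $\g_0$ as well,
and $\g_0R^2=0$. Lemma~\ref{ideal}(ii) gives
$\g_0\subseteq\g_\infty$, which again contradicts $\kk_4=0$. Thus
$q(3)=4$, one less than in the Lorentzian case \cite{mw}.
\end{remark}

\end{document}
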